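\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{\bf Long cycles in $4$-connected $1$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $3$-connected planar graph has a cycle whose length is polynomial in its order. We determine the connectivity at which this becomes true for $1$-planar graphs. There is a constant $\varepsilon>0$ such that every $4$-connected $1$-planar graph on $n$ vertices has a cycle of length at least $n^{\varepsilon}$. In contrast, we construct $3$-connected $1$-planar graphs whose longest cycles have length $O(\log^2 n)$. We also show that the result fails for $4$-connected graphs if a sufficiently large constant number of crossings per edge is allowed.
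\end{abstract}

\section{Introduction}

Graphs are finite and, unless we call them multigraphs, have neither loops nor parallel edges.

By a theorem of Tutte \cite{Tu56}, a $4$-connected planar graph has a Hamilton cycle. A $3$-connected planar graph may be far from having one: Moon and Moser \cite{MM} found such graphs on $n$ vertices whose \textit{circumference}, the length of a longest cycle, is $O(n^{\log_3 2})$. Gr\"unbaum and Walther \cite{GW} measured this behavior by the \textit{shortness exponent} of a class of graphs. This is the limit inferior of $\log c/\log n$ over the class, where $c$ is the circumference and $n$ the order. Jackson and Wormald \cite{JW92} proved that the shortness exponent of $3$-connected planar graphs is positive, and Chen and Yu \cite{CY} proved that it equals $\log_3 2$. Positivity is also known for $3$-connected graphs of bounded degree \cite{JW93} and for $3$-connected graphs with no $K_{3,t}$ minor \cite{CYZ}.

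A graph is \textit{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. Much less is known about cycles in $1$-planar graphs, whose connectivity can be as large as $7$. Hud\'ak, Madaras and Suzuki \cite{HMS} constructed non-Hamiltonian $4$-connected examples. Fabrici, Harant, Madaras, Mohr, Sot\'ak and Zamfirescu \cite[Theorem~2]{FHMMSZ} showed that the shortness exponent of $5$-connected $1$-planar graphs is at most $\log 20/\log 21$. Whether connectivity $6$ or $7$ forces a Hamilton cycle is open \cite{Bi,FHMMSZ,HMS}.

The positive results assume more than connectivity. For example, $4$-connected $1$-planar graphs are Hamiltonian if they are triangulated \cite{Bi} or chordal \cite{ZHLD}. A $1$-planar graph is \textit{locally maximal} if, in some $1$-planar drawing, the ends of any two crossing edges induce $K_4$. Fabrici et al.\ \cite[Theorem~5]{FHMMSZ} extended the bound of Chen and Yu to $3$-connected locally maximal graphs, by finding a $3$-connected planar spanning subgraph. Simply discarding one edge at each crossing does not work in general. Noguchi, Ota and Suzuki \cite{NOS} showed that a $1$-planar drawing of a $4$-connected graph always has a connected crossing-free spanning subgraph, but need not have a $2$-connected one. The theorems of \cite{CYZ,JW93} do not apply directly either, since $4$-connected $1$-planar graphs can have arbitrarily large degrees and complete minors.

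This leaves open which connectivity, if any, forces a $1$-planar graph to have a cycle of polynomial length. We know of no earlier polynomial bound, even for connectivity $7$. We answer this question: for $2\le r\le 7$, the shortness exponent of $r$-connected $1$-planar graphs is positive if and only if $r\ge4$. In particular, for $r=4$ and $r=5$ it lies strictly between $0$ and $1$. Our exponent is very small, and we make no attempt to optimize it. The proof also shows that every $5$-connected $1$-planar graph has a $3$-connected spanning subgraph of bounded degree.

Section 2 collects our tools, including the one lemma that examines crossings in detail. The polynomial bound is Theorem~\ref{thm:main} in Section 3. Section 4 shows what happens for smaller connectivity and for more crossings.

\section{Definitions and Preliminary Results}

A set $X$ of vertices is \textit{connected} if it is nonempty and induces a connected subgraph. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The \textit{edges of $X$} are the edges with at least one end in $X$. Two disjoint sets are \textit{adjacent} if an edge joins them. When we call several sets disjoint, we mean pairwise disjoint.

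In this section and the next, $G$ is a $4$-connected $1$-planar graph with vertex set $V$. We fix a $1$-planar drawing of $G$ on the sphere in which any two crossing edges have four distinct ends; a $1$-planar drawing with fewest crossings has this property. Any $m$ vertices of $G$ span at most $4m$ edges \cite{PT}.

\subsection{Fragments}

Fix a set $R$ of four vertices of $G$. Since $G$ is $4$-connected, every nonempty $X\subseteq V$ with $|V-X|\ge4$ has $|N(X)|\ge4$. In particular this holds when $X\cap R=\emptyset$. A \textit{fragment} is a connected set $X\subseteq V-R$ with $|N(X)|=4$. A \textit{pair} is a set of two vertices. A fragment $X$ is a \textit{$\Pi$-fragment} if the pair $\Pi$ is contained in $N(X)$.

\begin{lemma}\label{lem:frag}
Let $X$ and $Y$ be fragments.

(a) If $X\cap Y\ne\emptyset$, then $X\cup Y$ is a fragment.

(b) If $Y\subseteq X$, then $G[N[X]]-Y$ has four disjoint paths from $N(Y)$ to $N(X)$.

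(c) At most four disjoint connected sets meet $N[X]$ without being contained in $X$.
\end{lemma}

\begin{proof}
Part (a) follows from $|N(X\cup Y)|+|N(X\cap Y)|\le|N(X)|+|N(Y)|$, since both terms on the left are at least $4$. If (b) fails, then by Menger's theorem a set $W$ of at most three vertices separates $N(Y)$ from $N(X)$ in $G[N[X]]-Y$. The component of $G-W$ containing $Y$ is then a subset of $X$ with at most three neighbors, which is impossible. For (c), each such set contains a vertex of $N(X)$.
\end{proof}

By (a), the maximal fragments contained in any given set of vertices are disjoint.

\subsection{Bounded degree and cuts of order two}

We use two known theorems. The second is obtained from the block decomposition and Tutte's decomposition of each block, by triangulating the parts that are cycles.

\begin{theorem}[Jackson and Wormald \cite{JW93}]\label{thm:JW}
For every $\Delta$ there is $\rho>0$ such that every $3$-connected graph with $m$ vertices and maximum degree at most $\Delta$ has a cycle of length at least $m^{\rho}$.
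\end{theorem}

\begin{theorem}[Tutte \cite{Tu66}]\label{thm:td}
Every graph $H$ has a tree-decomposition in which adjacent bags share at most two vertices, and every bag with more than three vertices is the set of branch vertices of a subdivision in $H$ of a $3$-connected graph.
\end{theorem}

A \textit{piece} of a graph $H$ is a connected set with at most two neighbors in $H$.

\begin{lemma}\label{lem:hit}
Let $\mathcal K$ be a family of pieces of a graph $H$, with no $p+1$ disjoint members. Then some set $T$ of at most $11p$ vertices meets every member of $\mathcal K$ and has the following property. For each component $Y$ of $H-T$ there is a set $\Omega_Y$ of at most four vertices of $H$ that meets every piece meeting both $T$ and $Y$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal K\ne\emptyset$. Take a decomposition as in Theorem~\ref{thm:td}, with tree $\tau$. Choose three \textit{representatives} in each bag, or all its vertices if there are fewer. A piece that meets a bag with more than three vertices contains all but at most two of them. Hence every piece meeting a bag contains one of its representatives.

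The nodes whose bags meet a given piece form a subtree of $\tau$. No $p+1$ of the subtrees arising from $\mathcal K$ are disjoint, so some set $A$ of at most $p$ nodes meets them all. Let $\tau'$ be the smallest subtree containing $A$, and let $A'$ consist of $A$ and the nodes of degree at least $3$ in $\tau'$. Then $A'$ divides $\tau'$ into fewer than $2p$ paths. Mark the first and last edge of each of these paths. Let $T$ consist of the representatives of the bags at $A$ and, for each marked edge, the vertices common to the bags at its ends. Then $|T|\le 3p+8p$, and $T$ meets every member of $\mathcal K$.

Delete the marked edges from $\tau$. All bags meeting a component $Y$ of $H-T$ lie in one of the resulting subtrees, say $\sigma$. Each neighbor of $Y$ lies in a bag of $\sigma$, and also in a bag at $A'$. If $\sigma$ contains a node $t\in A'$, then all marked edges leaving $\sigma$ do so at $t$, so the bag at $t$ contains $N_H(Y)$. In this case let $\Omega_Y$ be its set of representatives. Otherwise just two marked edges leave $\sigma$, so $|N_H(Y)|\le4$, and we let $\Omega_Y=N_H(Y)$. A piece meeting $T$ and $Y$ meets $N_H(Y)$, and hence $\Omega_Y$.
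\end{proof}

The next lemma is a weak form of a special case of a theorem of Baswana, Choudhary and Roditty \cite{BCR} on fault-tolerant reachability. We include a proof.

\begin{lemma}\label{lem:keep}
Let $v$ and $w$ be distinct vertices of a graph $J$. One can delete all but at most six of the edges at $v$ so that the resulting graph $J'$ has the following property. If $|W|\le2$ and $J-W$ has a $wv$-path, then so does $J'-W$.
\end{lemma}

\begin{proof}
This is clear if $v$ and $w$ are adjacent, lie in different components, or are joined by three internally disjoint paths. Otherwise let $Q$ be a smallest set of other vertices separating them, so that $1\le|Q|\le2$. Choose $Q$ so that the component $D$ of $J-Q$ containing $v$ is as small as possible.

Fix $q\in Q$. We show that there are $|Q|+1$ paths to $v$ whose interiors are disjoint subsets of $D$, two starting at $q$ and one at the other vertex of $Q$, if any. (The edge $qv$, if present, may be used twice.) Add to $J[D\cup Q]$ a copy $q'$ of $q$ with the same neighbors. If the paths do not exist, then by Menger's theorem there is a minimal set $Q'\not\ni v$, with $|Q'|\le|Q|$, that meets all paths from $v$ to $Q\cup\{q'\}$ in this graph. By minimality, $Q'$ contains both or neither of $q$ and $q'$. Since $Q'-\{q'\}$ separates $w$ from $v$ in $J$, it has $|Q|$ vertices, so $Q'$ contains neither. Thus $Q'$ meets $D$, contrary to the choice of $D$.

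If $|Q|=2$, keep the last edges of the six paths given by the two choices of $q$. Suppose that $J-W$ has a $wv$-path, and let $q$ be its first vertex in $Q$. If $|W\cap D|\le1$, one of the two paths from $q$ avoids $W$. Otherwise $W\subseteq D$. Then both vertices of $Q$ can be reached from $w$ in $J-D$, and one of three paths with disjoint interiors avoids $W$.

If $Q=\{q\}$, then no single vertex separates $q$ from $v$, so one of the earlier cases applies with $q$ in place of $w$. The same edges work for $w$, since every $wv$-path contains $q$.
\end{proof}

\subsection{Crossings between components}

Two disjoint nonadjacent sets of vertices \textit{cross} if an edge of one crosses an edge of the other. The components of $G-S$ may have arbitrarily many crossings, but the next lemma shows that only $O(|S|)$ of them matter.

\begin{lemma}\label{lem:cross}
Let $S\subseteq V$ with $|S|\ge4$, and let $B$ range over the components of $G-S$.

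(a) $\sum_B|N(B)|\le100|S|$.

(b) Among any $m$ components there are at most $m+100|S|$ crossing pairs of components.

(c) There are sets $E_B\subseteq E(G)$ with $\sum_B|E_B|\le100|S|$ such that every path that starts in $S$, avoids $N[B]$, and crosses an edge of $B$ contains an edge of $E_B$.
\end{lemma}

\begin{proof}
Delete the edges with both ends in $S$, and turn each remaining crossing into a vertex of degree $4$. Call such a vertex a \textit{junction} if its two edges belong to different components of $G-S$. A \textit{cell} is a component of what remains of this plane graph when $S$ and the junctions are removed. Every cell contains a vertex of $G$, and all its vertices of $G$ lie in one component of $G-S$.

Contract each cell to a vertex, delete loops, and keep just one edge from each parallel class between a cell and a vertex of $S$. Call the resulting plane multigraph $M$. The cells, the junctions and $S$ form three independent sets of $M$; for the junctions this is because the drawing is $1$-planar. Every cell has degree at least $4$, because its vertices in $G$ have at least four neighbors, and distinct neighbors give distinct edges of $M$.

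We ignore isolated vertices of $M$ and consider the faces of each component of $M$ separately. Consecutive edges at a junction come from different components of $G-S$, and they have different other ends. So every face has length at least $3$, and a face of length $3$ has one vertex of each kind.

Give each cell $A$ the charge $\deg(A)-4$. Give a face of length $l$ with $j$ corners at $S$ the charge $l-4+j$. All charges are nonnegative. Euler's formula gives $\sum_x(\deg(x)-4)+\sum_f(|f|-4)<0$, with the sums over all vertices and faces, so the total charge is at most $4|S|$.

A face is \textit{flat} if it has charge $0$, that is, if it is a triangle or a quadrilateral alternating between cells and junctions. A cell is \textit{flat} if it has degree $4$ and all its faces are flat. A junction is \textit{flat} if all its faces and all cells adjacent to it are flat. A face of charge $t\ge1$ has at most $2t$ corners at cells and at most $2t$ at junctions, and a cell of charge $t\ge1$ has degree at most $5t$. Hence the degrees of the nonflat cells sum to at most $32|S|$, and there are at most $40|S|$ nonflat junctions.

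We next show that every flat cell $A$ has a \textit{partner}. By this we mean a component $B$ of $G-S$, other than that of $A$, which supplies one of the two edges of $G$ at every junction adjacent to $A$, and such that every neighbor of $A$ in $S$ belongs to $N(B)$.

If $A$ has an edge to $s\in S$, then the faces on both sides of it are triangles. So the two neighboring edges at $A$ lead to junctions, and at each of these $s$ is an end of the edge of the other component. If $A$ had two edges to $S$, they would be opposite, and a junction between them would lie on an edge of $G$ with both ends in $S$. Such edges were deleted. So the edges from $A$ to junctions are consecutive, and there are at least three. The face between two consecutive ones, $Ax$ and $Ay$, is a quadrilateral $AxA'y$. The component of the cell $A'$ supplies the other edge at both $x$ and $y$. Thus the partner exists.

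(a) Fix $s\in S$. Each edge of $M$ at $s$ comes from a component of $G-S$, and every component adjacent to $s$ occurs. Cut the cyclic order of these edges at each corner that is not in a triangle, and after each edge to a nonflat cell. Within a resulting interval, or the whole cycle if there is no cut, the edges lead alternately to cells and to junctions. The two cells on either side of a junction are joined through it by an edge of $G$, so they belong to one component. The two edges on either side of a flat cell both come from its partner. So each interval involves at most two components. Over all $s$ there are at most $4|S|+32|S|$ cuts. Therefore $\sum_B|N(B)|\le2\cdot37|S|$.

(b) The cells of a component $B'$ are connected to one another by edges of $G$ through junctions. Suppose that $B$ crosses $B'$, and start at a cell of $B'$ adjacent to a junction between them. If that cell is flat, then its partner is $B$, so every edge from it to another cell also crosses an edge of $B$. Continuing in this way, either we reach a nonflat cell of $B'$ adjacent to a junction with $B$, or all cells of $B'$ are flat with partner $B$. So the number of components crossing $B'$ is at most $1$ plus the sum of the degrees of the nonflat cells of $B'$. Now sum over the $m$ components.

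(c) Let $E_B$ consist of the edges that cross an edge of $B$ and either have both ends in $S$ or do so at a nonflat junction. Then $\sum_B|E_B|\le4|S|+80|S|$. Given a path as in (c), let $yz$ be its first edge that crosses an edge of $B$, with $y$ before $z$. Suppose that $yz\notin E_B$, so the crossing is a flat junction $x$.

If $y\in S$, then $xy$ lies on a triangle whose third vertex is a cell of $B$. This gives $y\in N(B)$, a contradiction. So $y$ lies in a flat cell $A$ with partner $B$. The path starts in $S$, so it entered $A$ earlier, either through a junction or from a neighbor of $A$ in $S$. The first possibility contradicts the choice of $yz$, and the second puts a vertex of $N(B)$ on the path.
\end{proof}

Connected sets $K_1,\ldots,K_m$ are \textit{scattered} if they are disjoint and no two are adjacent or cross. In that case the bipartite graph joining each $K_i$ to the vertices of $N(K_i)$ is planar. To see this, keep only the edges of the sets $K_i$, turn their crossings into vertices, and contract each $K_i$ together with its crossings.

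\begin{corollary}\label{cor:sparse}
Let $S\subseteq V$ be nonempty.

(a) Any $m\ge|S|$ disjoint pieces of $G-S$ include at least $m/10^4$ scattered ones.

(b) At most $10^5|S|$ disjoint pieces of $G-S$ have three or more neighbors in $S$.

(c) There are at most $10^6|S|$ pairs $\Pi\subseteq S$ for which some $\Pi$-fragment is disjoint from $S$.
\end{corollary}

\begin{proof}
(a) Each piece is adjacent to at most two others, so we can choose $m'\ge m/3$ pairwise nonadjacent ones. We may assume that $m'\ge2$. Add their neighbors to $S$ to form $S'$. The chosen pieces are components of $G-S'$, and $4\le|S'|\le5m'$. By Lemma~\ref{lem:cross}(b) they form at most $501m'$ crossing pairs. By Tur\'an's theorem, at least $m'/1003$ of them are scattered.

(b) By planarity, at most $2|S|$ scattered sets have three or more neighbors in $S$. Now apply (a).

(c) Suppose that there are $p\ge6|S|$ such pairs. Each lies in $N(X)$ for some maximal fragment $X$ contained in $V-S$. These maximal fragments are disjoint pieces of $G-S$, and each serves at most six pairs. By (a) we obtain at least $p/(6\cdot10^4)$ scattered sets joined to distinct pairs. Those pairs are the edges of a simple planar graph on $S$, so $p\le18\cdot10^4|S|$.
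\end{proof}

\section{Main Result}

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that every $4$-connected $1$-planar graph on $n$ vertices has a cycle of length at least $n^{\varepsilon}$.
\end{theorem}

We have two ways to find a long cycle. If a large set of vertices meets few disjoint $\Pi$-fragments for every pair $\Pi$, we reduce to bounded degree and use Theorem~\ref{thm:JW}. If there are many disjoint $\Pi$-fragments for one pair $\Pi$, we find a path through many of them. An induction over nested fragments shows that one of the two methods gives a polynomial bound.

\begin{proof}
Call $Z\subseteq V$ \textit{$k$-sparse} if, for every pair $\Pi$, at most $k$ disjoint $\Pi$-fragments meet $Z$.

\begin{claim}\label{clm:vertex}
For every $k$ there is $D$ with the following property. If $Z$ is $k$-sparse and $S\subseteq V$ is nonempty, then there are a vertex $v\in S$ with at most $D$ neighbors in $S$, and a set $\Omega\subseteq V-\{v\}$ with $|\Omega|\le D$, such that every piece $K$ of $G-S$ adjacent to $v$ either meets $\Omega$, or satisfies $K\cap Z=\emptyset$ and $N(K)\cap S\subseteq\Omega\cup\{v\}$.
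\end{claim}

Implicit constants in this argument depend only on $k$. Call $u,v\in S$ \textit{mates} if $\{u,v\}$ is one of the pairs counted in Corollary~\ref{cor:sparse}(c). A piece of $G-S$ is \textit{essential} if it meets $R\cup Z$ or has at least three neighbors in $S$. A piece that avoids $R$ and has at most two neighbors in $S$ has exactly two, and is a fragment; those two neighbors are mates. So by Corollary~\ref{cor:sparse} and the sparsity of $Z$, there are only $O(|S|)$ disjoint essential pieces.

Apply Lemma~\ref{lem:hit} to the essential pieces of $G-S$, obtaining $T$ with $|T|=O(|S|)$. For each $v\in S$, count its mates, its neighbors in $S\cup T$, and the components of $G-S-T$ adjacent to it. These counts sum to $O(|S|)$, by Corollary~\ref{cor:sparse}(c), the bound on the number of edges, and Lemma~\ref{lem:cross}(a). (If $|S\cup T|\le3$, there is just one component.) Choose $v$ whose count is $O(1)$.

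Let $\Omega$ consist of the mates of $v$, its neighbors in $T$, and the sets $\Omega_Y$ for the components $Y$ adjacent to $v$. An essential piece adjacent to $v$ meets $T$, and it contains a neighbor of $v$ in $T$ or in such a component $Y$. So it meets $\Omega$. Any other piece adjacent to $v$ avoids $Z$, and its neighbors in $S$ are $v$ and a mate of $v$. This proves Claim~\ref{clm:vertex}.

\begin{claim}\label{clm:degree}
For every $k$ there are $\Delta$ and $\rho>0$ with the following property. If $Z$ is $k$-sparse, then $G$ has a spanning subgraph $H$ of maximum degree at most $\Delta$ in which no two vertices of $Z$ are separated by deleting at most two other vertices. Moreover, $G$ has a cycle of length at least $|Z|^{\rho}$.
\end{claim}

Let $S_n=V$. For $i=n,n-1,\ldots,1$, apply Claim~\ref{clm:vertex} to $S_i$ to obtain $v_i$ and $\Omega_i$, and let $S_{i-1}=S_i-\{v_i\}$. Thus $S_i=\{v_1,\ldots,v_i\}$.

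We now delete edges in the opposite order, starting from $G_0=G$. For each $w\in\Omega_i$, apply Lemma~\ref{lem:keep} to $v_i$ and $w$ in $G_{i-1}$. This selects at most $6D$ edges at $v_i$ in total. Form $G_i$ from $G_{i-1}$ by deleting the unselected edges from $v_i$ to $V-S_i$. Then $H=G_n$ has maximum degree at most $\Delta=7D$. Note that both $G_{i-1}$ and $G_i$ contain all edges of $G-S_i$.

Let $|W|\le2$. We show by induction that $Z-W$ lies in one component of $G_i-W$. This holds for $i=0$. For the inductive step it suffices to show that if $G_{i-1}-W$ has a path $P$ from $z\in Z$ to $v_i$, then $G_i-W$ has a $zv_i$-path. We may assume that the last edge $xv_i$ of $P$ was deleted, so that $x\notin S_i$. The component $K$ of $G-S_i-W$ containing $x$ is a piece of $G-S_i$ adjacent to $v_i$.

If $K$ contains a vertex $w\in\Omega_i$, then we can go from $z$ to $x$ along $P$, and on to $w$ within $K$. Otherwise $z\notin K$, so $P$ enters $K$ from a vertex $w\in S_i-\{v_i\}$, and $w\in\Omega_i$. In both cases $z$ is joined to $w$ in $G_{i-1}-W-v_i$, and $w$ is joined to $v_i$ in $G_{i-1}-W$. By the selection of edges, $w$ is still joined to $v_i$ in $G_i-W$, as required.

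For the last assertion we may assume that $|Z|\ge4$. Apply Theorem~\ref{thm:td} to $H$. Any two vertices of $Z$ share a bag, since otherwise the intersection of two adjacent bags would separate them. By the Helly property of subtrees, one bag contains $Z$. So $H$ contains a subdivision of a $3$-connected graph with at least $|Z|$ vertices and maximum degree at most $\Delta$. Theorem~\ref{thm:JW} completes the proof of Claim~\ref{clm:degree}.

\medskip
We turn to the second method. If $Y$ is a $\Pi$-fragment and $N(Y)-\Pi=\{a,b\}$, let $\ell(Y,\Pi)\ge1$ be the largest number of internal vertices of an $ab$-path whose interior lies in $Y$.

\begin{claim}\label{clm:row}
There are absolute constants $\kappa>0$ and $d_0$ with the following property. If $Y_1,\ldots,Y_d$ are disjoint $\Pi$-fragments and $d\ge d_0$, then $G-\Pi$ has a path $P$ such that, for at least $d^{\kappa}$ indices $i$, the part of $P$ in $Y_i$ is a subpath with $\ell(Y_i,\Pi)$ vertices.
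\end{claim}

Write $\Pi=\{u,v\}$ and $N(Y_i)-\Pi=\{a_i,b_i\}$. We assume throughout that $d$ is large. The $Y_i$ are pieces of $G-\Pi$, so at least $d/10^4$ of them are scattered. Apply Lemma~\ref{lem:cross}(c), with $S$ the union of the neighborhoods of these scattered sets. At least half of them have $|E_{Y_i}|\le800$. Let $I_0$ be the set of their indices. For $i\in I_0$, the \textit{gate} $\Gamma_i=E_{Y_i}\cup\{a_i,b_i\}$ is a set of at most $g=802$ edges and vertices. Since $K_{3,3}$ is not planar, each vertex belongs to at most two gates.

For $i\in I_0$, choose an arc $\gamma_i$ from $u$ to $v$ in the drawing of the edges of $Y_i$ that lie in $G[Y_i\cup\Pi]$. These arcs meet only at $u$ and $v$, and so they give $I_0$ a cyclic order. We have the following property.
\begin{itemize}
\item[($*$)] If distinct indices $i,j,k,l$ occur in this cyclic order, then every path from $Y_j$ to $Y_l$ in $G-\Pi$ contains an element of $\Gamma_i\cup\Gamma_k$.
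\end{itemize}
Indeed, the closed curve $\gamma_i\cup\gamma_k$ meets the edges of $Y_j$ and $Y_l$ only at $u$ and $v$, so it separates $\{a_j,b_j\}$ from $\{a_l,b_l\}$. A subpath between these two sets starts in $S$ and meets the curve, say in $\gamma_i$. It therefore contains $a_i$ or $b_i$, or else avoids $N[Y_i]$ and crosses an edge of $Y_i$. In the latter case Lemma~\ref{lem:cross}(c) applies.

For $i\in I_0$, let $Q_i$ be an $a_ib_i$-path attaining $\ell(Y_i,\Pi)$, and let $x_i$ be an internal vertex of $Q_i$. Form a subgraph $J$ of $G-\Pi$ by replacing each such $Y_i$ and its edges by $Q_i$. The graph $G-\Pi$ is $2$-connected, and each replacement substitutes a path for one side of a $2$-cut, so $J$ is $2$-connected. It suffices to find a path in $J$ containing at least $d^\kappa$ of the $Q_i$.

We construct disjoint paths $R_1,\ldots,R_t$ in $J$ and sets $I_0\supseteq\cdots\supseteq I_t$ so that each of these paths contains an element of $\Gamma_i$ for every $i\in I_t$. Start with $t=0$. Suppose that some component of $J-(R_1\cup\cdots\cup R_t)$ contains $x_i$ for at least $\sqrt{|I_t|}$ indices $i\in I_t$. Choose two of these indices, $j$ and $l$, that divide the others into two cyclic intervals as equally as possible. Let $R_{t+1}$ be an $x_jx_l$-path in that component. By ($*$), it meets all the gates of one of the two intervals. Let $I_{t+1}$ be that interval, so that $|I_{t+1}|\ge|I_t|^{1/3}$.

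Disjoint paths use different elements of a gate. So the process stops with $1\le t\le g$ and $|I_t|\ge|I_0|^{3^{-g}}$. Let $U=R_1\cup\cdots\cup R_t$. If $x_i\in U$ for at least half of the indices in $I_t$, then one of the paths contains at least $|I_t|/(2g)-2$ of the $Q_i$, and we are done.

Otherwise, at least $\sqrt{|I_t|}/2$ components of $J-U$ contain some $x_i$. Choose one such $x_i$ in each. Since $J$ is $2$-connected, $x_i$ lies on an \textit{ear}, a path with distinct ends in $U$ and interior in the component of $x_i$. The paths of $U$ end at vertices of the form $x_j$, so they avoid the interior of $Q_i$, and the ear contains $Q_i$.

Suppose that $q$ ears end at one vertex $y$. Discard the at most two whose gates contain $y$, and choose indices $i$ and $k$ that divide the remaining ones as equally as possible. Pairing indices from opposite sides gives at least $(q-5)/2$ paths from some $x_j$ through $y$ to some $x_l$, any two sharing only $y$. By ($*$), $(q-5)/2\le2g$. Hence a constant proportion of the ears are disjoint. A constant proportion of those, say $h$ ears, join the same two paths $R_j$ and $R_l$, where possibly $j=l$.

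If $j=l$, the ears span $h$ intervals of $R_j$ with distinct ends. Either $\sqrt h$ of these intervals are disjoint, or $\sqrt h$ of them share an edge. In the first case, replacing the intervals by their ears gives the required path. In the second case, delete the common edge. So in all remaining cases at least $\sqrt h$ disjoint ears join two disjoint paths. By the Erd\H{o}s--Szekeres theorem, at least $h^{1/4}$ of them have their ends in the same order, or in opposite orders, along the two paths. They are the rungs of a subdivided ladder, which has a path through all its rungs. Since $h$ is at least a fixed positive power of $d$, Claim~\ref{clm:row} follows.

\medskip
Increase the integer $d_0$ so that $d_0^{\kappa}\ge20$, and let $\theta=2/\kappa$.

\begin{claim}\label{clm:sum}
Let $Y_1,\ldots,Y_d$ be disjoint $\Pi'$-fragments, numbered so that the values $\ell_j=\ell(Y_j,\Pi')$ are nonincreasing.

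(a) If a longest path of $G$ has $p$ vertices, then $\sum_j\ell_j^{\theta}\le d_0\,p^{\theta}$.

(b) If all $Y_j$ lie in a $\Pi$-fragment $X$ and $\Pi\ne\Pi'$, then $\sum_{j\ge d_0}\ell_j^{\theta}\le20^{\theta}\ell(X,\Pi)^{\theta}$.
\end{claim}

Fix $j\ge d_0$, and apply Claim~\ref{clm:row} to $Y_1,\ldots,Y_j$. We obtain a path $P$ in $G-\Pi'$ that meets each of at least $j^\kappa$ of these fragments in a subpath with at least $\ell_j$ vertices. So $\ell_j^\theta\le p^\theta/j^2$. Since $\sum_{j\ge d_0}j^{-2}\le1$ and $\ell_1\le p$, this gives (a).

For (b), $P-N(X)$ has at most five components. One of them, $P'$, lies in $X$ and contains at least $j^\kappa/5$ of these subpaths. Choose $w\in\Pi'-\Pi$. Then $w\in N[X]$, and $w$ is not on $P$. Take the part of $P'$ between the first and last of these subpaths, and extend it to $w$ at each end through the corresponding fragment. This gives a cycle $C$ in $G[N[X]]-\Pi$ with at least $(j^\kappa/5-2)\ell_j+3$ vertices.

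Write $N(X)-\Pi=\{a,b\}$. In $G[N[X]]-\Pi$ there are two disjoint paths from $\{a,b\}$ to $C$, since otherwise some nonempty subset of $X$ would have at most three neighbors in $G$. Joining them by the longer arc of $C$ gives
\[
\ell(X,\Pi)\ge|V(C)|/2-1\ge(j^\kappa/10-1)\ell_j\ge j^\kappa\ell_j/20.
\]
Thus $\ell_j^\theta\le20^\theta\ell(X,\Pi)^\theta/j^2$, and summing proves Claim~\ref{clm:sum}.

\medskip
Part (b) excludes $\Pi=\Pi'$, so the following definition allows for that case directly. For a $\Pi$-fragment $X$, let $\Phi(X,\Pi)$ be the maximum of $\sum_Y\ell(Y,\Pi)^\theta$ over all families of disjoint $\Pi$-fragments $Y\subseteq X$. Then $\Phi(X,\Pi)\ge\ell(X,\Pi)^\theta\ge1$. Let $\varphi(X)$ be the minimum of $\Phi(X,\Pi)$ over the six pairs $\Pi\subseteq N(X)$. Put $c=1/(2d_0+2\cdot20^\theta)$.

\begin{claim}\label{clm:phi}
Let $X$ be a fragment.

(a) If $Y\subseteq X$ is a fragment, then $\varphi(X)\ge c\,\varphi(Y)$.

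(b) If $X$ contains disjoint $\Pi'$-fragments $X_1,\ldots,X_d$ with $d\ge2d_0$, then $\varphi(X)\ge c\,d\min_i\varphi(X_i)$.
\end{claim}

Fix a pair $\Pi\subseteq N(X)$. For (a), take the four paths of Lemma~\ref{lem:frag}(b), and let $\Pi'\subseteq N(Y)$ be the pair that they join to $\Pi$. The other two paths show that $\ell(X,\Pi)\ge\ell(Y,\Pi')$. If $\Pi'=\Pi$, then $\Phi(X,\Pi)\ge\Phi(Y,\Pi)\ge\varphi(Y)$.

Otherwise take a family $Y_1,Y_2,\ldots$ attaining $\Phi(Y,\Pi')$. In the four paths from $N(Y_j)$ to $N(Y)$, each vertex of $\Pi'$ forms a trivial path. So $\ell(Y_j,\Pi')\le\ell(Y,\Pi')\le\ell(X,\Pi)$. Using this for the largest $d_0-1$ terms and Claim~\ref{clm:sum}(b) for the rest, we get
\[
\varphi(Y)\le\Phi(Y,\Pi')\le(d_0+20^\theta)\,\ell(X,\Pi)^\theta\le\Phi(X,\Pi)/c.
\]

For (b), let $f=\min_i\varphi(X_i)$, and take the union of families attaining the values $\Phi(X_i,\Pi')$. If $\Pi'=\Pi$, this shows that $\Phi(X,\Pi)\ge df$. Otherwise, the largest $d_0-1$ terms come from at most $d/2$ of the $X_i$, so the other terms sum to at least $df/2$. Claim~\ref{clm:sum}(b) gives $\Phi(X,\Pi)\ge c\,df$. This proves Claim~\ref{clm:phi}.

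\medskip
Fix an integer $m_0\ge\max\{144,\,4d_0^2,\,(20/c)^4\}$, and let $k_0=5m_0$ and $k=2k_0+8$. We need a form of sparsity that survives taking unions. A subset $Z$ of a fragment $X$ is \textit{well placed in $X$} if every pair $\Pi$ satisfies the following.
\begin{itemize}
\item[(W1)] If $\Pi\cap X=\emptyset$, then at most $k_0$ disjoint $\Pi$-fragments contained in $X$ meet $Z$.
\item[(W2)] If $\Pi\cap X\ne\emptyset$, then at most $k$ disjoint $\Pi$-fragments meet $Z\cup(V-X)$.
\end{itemize}
By Lemma~\ref{lem:frag}(c), a well placed set is $k$-sparse. In the situation of (W2) every $\Pi$-fragment meets $N[X]$, so at most four disjoint ones are not contained in $X$. In particular, any single vertex of $X$ is well placed.

Let $\alpha(X)\ge1$ be the largest size of a set that is well placed in some fragment contained in $X$.

\begin{claim}\label{clm:product}
Every fragment $X$ satisfies $\alpha(X)\varphi(X)\ge|X|^{1/8}$.
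\end{claim}

We use induction on $s=|X|$. Our first aim is to find an integer $m\ge m_0$, disjoint fragments $X_1,\ldots,X_m\subseteq X$ of size at least $s/m^2$, and a set $T$ with $|T|\le k_0$, such that
\begin{itemize}
\item[($\dagger$)] every fragment contained in $X-T$ that meets some $X_i$ is contained in $X_i$.
\end{itemize}
Call a fragment contained in $X$ \textit{large} if it has at least $s/m_0^2$ vertices. If there are $m_0$ disjoint large fragments, we take these, and let $T$ be the union of their neighborhoods.

Otherwise, choose a maximal family of disjoint inclusion-minimal large fragments. Let $T$ consist of their neighborhoods and one vertex from each of them, so that $|T|\le5m_0$. Every minimal large fragment meets a member of the family, and so either equals that member or contains one of its neighbors. Thus $T$ meets every large fragment. Let $X_1,X_2,\ldots$ be the maximal fragments contained in $X-T$, in order of nonincreasing size. They are disjoint, none is large, and they satisfy ($\dagger$).

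Let $Z_0$ be the set of vertices of $X$ in no $X_i$. Every fragment contained in $X$ that meets $Z_0$ also meets $T$, so $Z_0$ is well placed in $X$. If $|Z_0|>s/2$, then $\alpha(X)\ge(s+1)/2\ge\sqrt s$, and the claim holds. So assume that $\sum_i|X_i|\ge s/2$. If $|X_m|<s/m^2$ for every $m\ge m_0$ for which $X_m$ is defined, then
\[
\sum_i|X_i|\le\frac{s}{m_0}+\frac{s}{m_0-1}<\frac s2,
\]
a contradiction. So some $m\ge m_0$ has $|X_m|\ge s/m^2$, and our first aim is achieved.

By induction, $\alpha(X_i)\varphi(X_i)\ge s^{1/8}m^{-1/4}$ for $1\le i\le m$. There are two cases.

\smallskip
(1) Suppose that some pair lies in $N(X_i)$ for at least $\sqrt m$ indices $i\le m$. Among these choose $i$ with $\varphi(X_i)$ least. By Claim~\ref{clm:phi}(b),
\[
\alpha(X)\varphi(X)\ge\alpha(X_i)\cdot c\sqrt m\,\varphi(X_i)\ge c\,m^{1/4}s^{1/8}\ge s^{1/8}.
\]

(2) Suppose that there is no such pair. Discard each $X_i$ with two or more neighbors in $N(X)$. This discards fewer than $6\sqrt m\le m/2$ fragments. Each remaining $X_i$ is adjacent to at most four others, and shares two neighbors with fewer than $6\sqrt m$ others. So we can greedily choose a set $I$ of at least $(m/2)/(6\sqrt m+5)\ge\sqrt m/20$ indices such that
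\[
|N[X_i]-X|\le1\quad\text{and}\quad|N[X_i]\cap N[X_j]|\le1\qquad\text{for all distinct }i,j\in I.
\]
For $i\in I$, let $Z_i$ be a set of size $\alpha(X_i)$ that is well placed in a fragment $Y_i\subseteq X_i$. We show that $Z=\bigcup_{i\in I}Z_i$ is well placed in $X$.

Fix a pair $\Pi$. If $X_i$ contains a $\Pi$-fragment, then $\Pi\subseteq N[X_i]$. This happens for at most one $i\in I$, and for none if $\Pi\cap X=\emptyset$. So (W1) follows from ($\dagger$). If $\Pi$ meets some $Y_i$, then (W2) follows from (W2) for $Z_i$, because $Z\cup(V-X)\subseteq Z_i\cup(V-Y_i)$.

Finally, suppose that $\Pi$ meets $X$ but no $Y_i$, and consider disjoint $\Pi$-fragments meeting $Z\cup(V-X)$. At most four are not contained in $X$, and at most $k_0$ meet $T$. By ($\dagger$), all the others lie in a single $X_i$ with $i\in I$, and they meet $Z_i$. At most four of these are not contained in $Y_i$, by Lemma~\ref{lem:frag}(c), and at most $k_0$ are contained in $Y_i$, by (W1) for $Z_i$. The total is at most $2k_0+8=k$, so (W2) holds.

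Choose $i\in I$ with $\alpha(X_i)$ least. By Claim~\ref{clm:phi}(a),
\[
\alpha(X)\varphi(X)\ge\frac{\sqrt m}{20}\,\alpha(X_i)\cdot c\,\varphi(X_i)\ge\frac{c}{20}\,m^{1/4}s^{1/8}\ge s^{1/8}.
\]
This proves Claim~\ref{clm:product}.

\medskip
Each component of $G-R$ is a fragment, and by Lemma~\ref{lem:cross}(a) there are at most $100$ of them. So some fragment $X$ has at least $(n-4)/100$ vertices. By Claim~\ref{clm:product}, either $\alpha(X)\ge|X|^{1/16}$ or $\varphi(X)\ge|X|^{1/16}$.

In the first case, Claim~\ref{clm:degree} gives a cycle of length at least $|X|^{\rho/16}$. Here $\rho$ is an absolute constant, because $k$ is. In the second case, Claim~\ref{clm:sum}(a) gives a path with $p\ge(|X|^{1/16}/d_0)^{1/\theta}$ vertices. By a theorem of Dirac \cite{Di}, a $2$-connected graph with a $p$-vertex path has a cycle of length at least $\sqrt p$.

Thus the circumference of $G$ is at least $c'n^{\varepsilon'}$, for absolute constants $c',\varepsilon'>0$. It is also at least $3$, so it is at least $n^\varepsilon$ for a sufficiently small absolute constant $\varepsilon>0$.
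\end{proof}

\begin{corollary}\label{cor:five}
There is a constant $\Delta$ such that every $5$-connected $1$-planar graph has a $3$-connected spanning subgraph of maximum degree at most $\Delta$.
\end{corollary}

\begin{proof}
The only fragment of such a graph is $V-R$, so $V$ is $1$-sparse. Apply Claim~\ref{clm:degree}.
\end{proof}

\section{Sharpness}

Corollary~\ref{cor:five} fails for connectivity $4$, even for planar graphs. In the join of a long cycle and two nonadjacent vertices, a $3$-connected spanning subgraph must join every vertex of the cycle to one of those two vertices.

Theorem~\ref{thm:main} fails for connectivity $3$. For $h\ge2$, let $D_h$ be obtained from two complete binary trees of height $h$ by identifying corresponding leaves. Doubled trees are standard examples of $2$-connected graphs with only short cycles; compare \cite{BE}. Form $L_h$ from $D_h$ by joining the two roots $r$ and $r'$, and adding a vertex $z$ adjacent to all the leaves.

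\begin{proposition}\label{prop:three}
The graph $L_h$ is $3$-connected and $1$-planar, has $n=3\cdot2^h-1$ vertices, and has circumference at most $16(\log_2n)^2$.
\end{proposition}

\begin{proof}
Every vertex of $L_h-z$ lies on a cycle through $rr'$, so $L_h-z$ is $2$-connected. Every vertex other than $z$ also has three internally disjoint paths to $z$, as follows. An internal vertex other than a root uses its two children, and its parent followed by its sibling. A root uses its two children and the other root, descending to three different leaves. A leaf uses its edge to $z$, its sibling through one tree, and a third leaf through the other tree. Hence $L_h$ is $3$-connected.

Place the levels of the binary tree on horizontal lines in the usual left-to-right order. Put the copy $t'$ of each internal vertex $t$ immediately to the right of $t$, put $z$ below the leaves, and draw all edges straight. If $t$ has left child $x$ and right child $y$, then $ty$ crosses $t'x'$, where $x'=x$ if $x$ is a leaf. There are no other crossings, so $L_h$ is $1$-planar.

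For a node $t$ of the binary tree, let $D(t)$ be the doubled subtree with roots $t$ and $t'$. At most two edges join $D(t)$ to the rest of $D_h$. If $D(t)$ has height $j$, then by induction every $tt'$-path in it has $2j+1$ vertices.

Let $P$ be a path in $D_h$, and call $t$ \textit{special} if $D(t)$ contains an end of $P$. There are at most $2(h+1)$ special nodes. If $t$ is not special, then $P\cap D(t)$ is empty or a $tt'$-path. Every vertex of $P$ is one of the copies of a special node, or lies in $D(t)$ for a nonspecial child $t$ of a special node. Therefore
\[
|V(P)|\le2(h+1)\bigl(2+2(2h-1)\bigr)=8h(h+1).
\]
The vertices other than $z$ on a cycle of $L_h$ are covered by two paths of $D_h$. So the cycle has length at most $16h(h+1)+1\le16(\log_2n)^2$.
\end{proof}

Theorem~\ref{thm:main} also fails if $1$-planarity is replaced by $k$-planarity for a large constant $k$.

\begin{proposition}\label{prop:k}
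There is a constant $k$ such that the class of $4$-connected $k$-planar graphs has shortness exponent $0$.
\end{proposition}

\begin{proof}
Fix $d\ge2$, and take a complete $d$-ary tree of height $h\ge1$. Give each node a \textit{center} and four \textit{hubs}. Join the center of each node to its own hubs and to those of its parent. Draw this graph with straight edges, placing centers and hubs on alternate horizontal lines in the order of the tree, with no three edges crossing at one point. Each edge has at most $4d$ crossings. Subdivide each edge $8d$ times, so that each new edge has at most one crossing.

Now replace every vertex other than a hub by a $K_4$ on four nearby points, and join the replacements of adjacent vertices completely by straight edges. The replaced vertices had degree at most $8$, and straight edges at a common hub do not cross. So the resulting graph is $k$-planar for an absolute constant $k$. Deleting three vertices leaves a vertex in each $K_4$ and a hub at each node, so the graph is $4$-connected.

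The four hubs of a node separate the branches at its children from one another, so a cycle meets at most four of those branches. It therefore meets the branches at no more than $4^j$ nodes of depth $j$, and has length $O(d\,4^h)$. The graph has at least $d^h$ vertices. Letting $h$ grow shows that the shortness exponent is at most $\log4/\log d$, and $d$ was arbitrary.
\end{proof}

We do not know whether one can take $k=2$ in Proposition~\ref{prop:k}. The exact shortness exponents of $r$-connected $1$-planar graphs for $4\le r\le7$ also remain open.

\begin{thebibliography}{99}

\bibitem{BCR} S. Baswana, K. Choudhary and L. Roditty, Fault-tolerant subgraph for single-source reachability: general and optimal, \textit{SIAM J. Comput.} 47 (2018) 80--95.

\bibitem{Bi} T. Biedl, Are highly connected 1-planar graphs Hamiltonian?, arXiv:1911.02153.

\bibitem{BE} J. A. Bondy and R. C. Entringer, Longest cycles in 2-connected graphs with prescribed maximum degree, \textit{Canad. J. Math.} 32 (1980) 1325--1332.

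\bibitem{CY} G. Chen and X. Yu, Long cycles in 3-connected graphs, \textit{J. Combin. Theory Ser. B} 86 (2002) 80--99.

\bibitem{CYZ} G. Chen, X. Yu and W. Zang, The circumference of a graph with no $K_{3,t}$-minor, II, \textit{J. Combin. Theory Ser. B} 102 (2012) 1211--1240.

\bibitem{Di} G. A. Dirac, Some theorems on abstract graphs, \textit{Proc. London Math. Soc.} (3) 2 (1952) 69--81.

\bibitem{FHMMSZ} I. Fabrici, J. Harant, T. Madaras, S. Mohr, R. Sot\'ak and C. T. Zamfirescu, Long cycles and spanning subgraphs of locally maximal 1-planar graphs, \textit{J. Graph Theory} 95 (2020) 125--137; arXiv:1912.08028.

\bibitem{GW} B. Gr\"unbaum and H. Walther, Shortness exponents of families of graphs, \textit{J. Combin. Theory Ser. A} 14 (1973) 364--385.

\bibitem{HMS} D. Hud\'ak, T. Madaras and Y. Suzuki, On properties of maximal 1-planar graphs, \textit{Discuss. Math. Graph Theory} 32 (2012) 737--747.

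\bibitem{JW92} B. Jackson and N. C. Wormald, Longest cycles in 3-connected planar graphs, \textit{J. Combin. Theory Ser. B} 54 (1992) 291--321.

\bibitem{JW93} B. Jackson and N. C. Wormald, Longest cycles in 3-connected graphs of bounded maximum degree, in \textit{Graphs, Matrices, and Designs}, Marcel Dekker, New York, 1993, 237--254.

\bibitem{MM} J. W. Moon and L. Moser, Simple paths on polyhedra, \textit{Pacific J. Math.} 13 (1963) 629--631.

\bibitem{NOS} K. Noguchi, K. Ota and Y. Suzuki, Spanning plane subgraphs of 1-plane graphs, arXiv:2404.05394.

\bibitem{PT} J. Pach and G. T\'oth, Graphs drawn with few crossings per edge, \textit{Combinatorica} 17 (1997) 427--439.

\bibitem{Tu56} W. T. Tutte, A theorem on planar graphs, \textit{Trans. Amer. Math. Soc.} 82 (1956) 99--116.

\bibitem{Tu66} W. T. Tutte, \textit{Connectivity in Graphs}, University of Toronto Press, Toronto, 1966.

\bibitem{ZHLD} L. Zhang, Y. Huang, S. Lv and F. Dong, 4-connected 1-planar chordal graphs are Hamiltonian-connected, arXiv:2404.15663.

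\end{thebibliography}

\end{document}
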